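\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ci}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\Po}{\mathcal{A}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Rr}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Motion of thin magnetic flux tubes in an ambient fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study thin magnetic flux tubes in ideal incompressible
magnetohydrodynamics. The tube has a cross-section of area of order $\eps^2$
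and moves through a field-free fluid whose density is $\delta$ times its own.
In astrophysics such a tube is modelled by a string, for which several
different equations of motion have been proposed.

We determine which smooth motions of a string are limits of weak solutions
obeying the energy inequality. If $\delta\ll\eps^2$, they are exactly the
solutions of the classical thin flux tube equation, and we give an error
estimate. If $\eps^2\ll\delta\lesssim1$, in particular in a fluid of constant
density, they are exactly the motions whose energy never exceeds its initial
value. Within this class of solutions, a thin tube has an equation of motion
if and only if $\delta\ll\eps^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the motion of an isolated magnetic flux tube in a
perfectly conducting, inviscid, incompressible fluid. The equations are
\begin{equation}\label{eq:mhd}
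\begin{gathered}
\partial_t(\varrho u)+\dv(\varrho u\otimes u-B\otimes B)+\nabla p
 =(1-\delta)\chi g,\\
\partial_tB=\curl(u\times B),\qquad
\partial_t\chi+\dv(\chi u)=0,\qquad \dv u=\dv B=0,
\end{gathered}
\end{equation}
on a flat torus $\T^3=(\R/L\mathbb Z)^3$. Here $u$ is the velocity, $\chi$ is
the characteristic function of the tube, and the magnetic field $B$ vanishes
outside the tube. The density is
\[
\varrho=\chi+\delta(1-\chi),\qquad\delta>0 .
\]
The constant vector $g$ is the acceleration of gravity, and the hydrostatic
pressure of the ambient fluid has been subtracted from $p$. For $\delta=1$
these are the usual equations of ideal magnetohydrodynamics (MHD).

Suppose that the tube has volume $M=\pi\eps^2\ll1$ and lies near a closed
curve $Y(\sigma,t)$, $\sigma\in\Ci:=\R/\mathbb Z$. We use volume per unit flux
as the parameter, so that $u\approx Y_t$ and $B\approx Y_\sigma$ in the tube.
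If the pressure force is neglected, one obtains the \emph{thin flux tube
equation}
\begin{equation}\label{eq:tft}
Y_{tt}=Y_{\sigma\sigma}+(1-\delta)g .
\end{equation}
An accelerating tube must, however, push the ambient fluid aside. Spruit
\cite{Sp} accounted for this by giving the tube the added mass of a rigid
cylinder. In our setting this adds $\delta(Y_{tt})^\perp$ to the left side of
\eqref{eq:tft}, where $\perp$ denotes the part normal to the curve. The
correct form of this ``enhanced inertia'' has been disputed since then. The
underlying question is whether the three-dimensional equations impose a closed
equation on $Y$ as $\eps\to0$, and if so, which one.

We answer this question for weak solutions that obey the energy inequality.
The answer depends on the ratio $\delta/\eps^2$, which compares the mass of
the ambient fluid with the mass of the tube. If the ratio tends to zero, then
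\eqref{eq:tft} holds in the limit. If it tends to infinity, then only the
energy inequality survives.

We first state the second assertion for a fluid of constant density. By a
\emph{motion} we mean a smooth map $Y:\Ci\times[0,T]\to\T^3$ such that every
$Y(\cdot,t)$ is an embedding.

\begin{theorem}\label{thm:one}
Let $\delta=1$, and let $Y$ be any motion whose energy
$\En(t)=\frac12\int_\Ci(|Y_t|^2+|Y_\sigma|^2)\,d\sigma$ satisfies
$\En(t)\le\En(0)$ on $[0,T]$. Then, as $\eps\to0$, there are bounded weak
solutions of \eqref{eq:mhd} with the following properties. The tube is a
smooth solid torus of volume $M=\pi\eps^2$. The energy of the whole fluid is
conserved and equals $M(\En(0)+o(1))$. For almost every $t$ and every
continuous function $\phi$,
\[
\frac1M\int_{\T^3}(\chi,\ \chi u,\ B)\,\phi\,dx\ \longrightarrow\
\int_\Ci(1,\ Y_t,\ Y_\sigma)\,\phi(Y)\,d\sigma .
\]
\end{theorem}

For example, a closed loop released from rest may stay at rest. It may also
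shrink through any smooth family of shapes with decreasing magnetic energy,
provided it moves slowly enough. In each case the ambient fluid starts with a
vanishing fraction of the energy. The general result is
Theorem~\ref{thm:main} in the next section.

The thin tube approximation goes back to Defouw \cite{De} and Roberts and Webb
\cite{RW} for straight tubes, and to Spruit \cite{Sp} for curved ones. It is a
standard model for the rise of magnetic flux through the solar convection
zone; see the review \cite{Fa}. Other expressions for the reaction of the
ambient fluid were proposed by Choudhuri \cite{Cho}, Cheng \cite{Che},
Moreno-Insertis, Sch\"ussler and Ferriz-Mas \cite{MSF}, and Osin, Volin and
Ulmschneider \cite{OVU}. It is argued in \cite{MSF} that the earlier proposals
are inconsistent. All these derivations are formal. The approximation has been
examined for waves in \cite{ZG} and compared with simulations in \cite{YSS}.
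Computations of rising untwisted tubes \cite{Sch,LFA} show that the
cross-section does not keep its shape. We know of no earlier theorem that
derives an equation for $Y$ from three-dimensional MHD, or excludes one.

Our convergence proof uses the relative energy method of Dafermos \cite{Da}.
As in the effective dynamics of solitary waves \cite{FGJS} and of vortex
filaments \cite{JS}, the energy is combined with the momentum balance to form
an almost conserved functional that localizes the solution. Our construction
of solutions uses the convex integration method of De Lellis and Sz\'ekelyhidi
\cite{DS1,DS2}, which was brought to MHD in \cite{BBV,FLS}. The closest result
we know is that of Feireisl and M\'acha \cite{FM}, who prescribe the motion of
rigid bodies of fixed size in a compressible fluid.

Two further difficulties arise for a flux tube. First, the ambient fluid must
exert a given force on the tube at a negligible cost in energy. We achieve
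this by flattening the tube in the direction of its motion and spreading the
reaction over a much larger region. Second, the tube is itself a fluid and has
no rigidity with which to transmit this force. We move the required stress
onto thin field-free layers between the field lines, by an iteration modelled
on Alberti's Lusin theorem for gradients \cite{Al}. Only convex integration
for the Euler equations is then needed.

Section~\ref{sec:res} contains the definitions and the main result.
Section~\ref{sec:co} introduces coordinates near a moving curve, and
Section~\ref{sec:ly} proves the error estimate. In
Sections~\ref{sec:flow}--\ref{sec:lusin} we construct solutions of
\eqref{eq:mhd} up to a stress that vanishes on the support of $B$.
Section~\ref{sec:proof} finishes the proof. The convex integration step is
given in the appendix.

A word on notation. We write $\|\cdot\|_p$ for the norm of $L^p(\T^3)$ at a
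fixed time, and $|\cdot|$ for the Euclidean norm of a vector or matrix. The
divergence of a matrix is taken row by row. Constants $C$ never depend on
$\eps$, $\delta$ or the solution. From Section~\ref{sec:flow} on there is a
further small parameter $\eta$. Constants $C$ may depend on it, constants
$C_0$ do not, and $o(1)$ refers to $\eps\to0$ at fixed $\eta$, uniformly in
time.

\section{Main Result}\label{sec:res}

We begin with the class of solutions. Put $D_u=\partial_t+u\cdot\nabla$ and
\[
E(t)=\frac12\int(\varrho|u|^2+|B|^2)\,dx .
\]
A triple $(\chi,u,B)$, together with its initial data, is an \emph{admissible
solution} on $[0,T]$ if the following conditions hold.

\begin{enumerate}
\item[(A)] (Confinement) The function $\chi$ takes only the values $0$ and
$1$. The fields $u,B\in L^\infty(0,T;L^2)$ are divergence free, and
$(1-\chi)B=0$. The initial data have the same properties.

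\item[(B)] (Balance laws) For almost every $t$, all smooth functions $\phi$
and all smooth fields $\varphi,\psi$ with $\dv\varphi=0$,
\begin{align*}
\Big[\int\chi\phi\Big]_0^t&=\int_0^t\!\!\int\chi D_u\phi,\\
\Big[\int\varrho u\cdot\varphi\Big]_0^t&=\int_0^t\!\!\int
 \varrho u\cdot D_u\varphi-B\cdot(B\cdot\nabla)\varphi
 +(1-\delta)\chi g\cdot\varphi,\\
\Big[\int B\cdot\psi\Big]_0^t&=\int_0^t\!\!\int
 B\cdot D_u\psi-u\cdot(B\cdot\nabla)\psi .
\end{align*}

\item[(C)] (Energy inequality) For almost every $t$,
\[
E(t)\le E(0)+(1-\delta)\int_0^t\!\!\int\chi g\cdot u .
\]
\end{enumerate}

Classical solutions satisfy these conditions, also when the boundary of the
tube carries a current sheet and a vortex sheet. By (B) the volume
$M=\int\chi$ is constant, and we define $\eps$ by $M=\pi\eps^2$. No shape is
assumed for the cross-section.

Let $Y$ be a motion, $\Gamma_t=Y(\Ci,t)$, and
$d(x,t)=\operatorname{dist}(x,\Gamma_t)$. Choose smooth fields $U,b$ on
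$\T^3\times[0,T]$ with $U(Y,t)=Y_t$ and $b(Y,t)=Y_\sigma$. We measure the
distance of a solution from $Y$ by
\begin{align*}
\Di_1(t)&=\frac1M\int\chi\,\big(|u-U|+|B-b|+d\big),\\
\Di_2(t)&=\frac1M\int\chi\,\big(|u-U|^2+|B-b|^2+d^2\big)
 +\frac\delta M\int(1-\chi)|u|^2 .
\end{align*}
Another choice of $U,b$ changes these quantities by at most a constant factor.
Note that $\Di_1^2\le3\Di_2$.

From now on $\eps$ runs through a sequence tending to zero, and
$\delta=\delta(\eps)>0$ tends to some $\delta_*\in[0,\infty)$. The energy of a
motion, including the work of buoyancy, is
\begin{equation}\label{eq:En}
\En(t)=\frac12\int_\Ci(|Y_t|^2+|Y_\sigma|^2)\,d\sigma
 -(1-\delta_*)\int_0^t\!\!\int_\Ci g\cdot Y_t\,d\sigma\,ds .
\end{equation}

\begin{definition}
A motion $Y$ is \emph{attainable} if there are admissible solutions with
parameters $\eps$ and $\delta(\eps)$ such that
\[
\Di_1(0)\to0,\qquad\operatorname*{ess\,sup}_{0<t<T}\Di_1(t)\to0,\qquad
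E(0)/M\to\En(0).
\]
\end{definition}

The last condition says that initially no energy is hidden in the ambient
fluid or in oscillations inside the tube. Our main result describes the
attainable motions.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $\delta/\eps^2\to0$. A motion is attainable if and only if
\begin{equation}\label{eq:string}
Y_{tt}=Y_{\sigma\sigma}+g .
\end{equation}
\item[(ii)] Let $\delta/\eps^2\to\infty$. A motion is attainable if and only
if $\En(t)\le\En(0)$ for all $t\in[0,T]$.
\item[(iii)] Let $\delta/\eps^2$ have a positive finite limit. Fix a smooth
embedding $Y(\cdot,0)$ and a smooth velocity $Y_t(\cdot,0)\not\equiv0$. Then
there is $T>0$ such that, for every $k\in[0,1]$, the solution of
\begin{equation}\label{eq:drag}
Y_{tt}=Y_{\sigma\sigma}+g-k\,t^{12}\,Y_t
\end{equation}
with these data is attainable on $[0,T]$.
\end{enumerate}
In all three cases the solutions can be chosen bounded, with equality in
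{\rm(C)}, and with a smooth solid torus as the tube.
\end{theorem}

Part (iii) shows that the initial data already fail to determine the motion at
the threshold $\delta\sim\eps^2$. Below the threshold we have the following
estimate, which holds for every admissible solution.

\begin{theorem}\label{thm:est}
Let the motion $Y$ solve \eqref{eq:string}. There is a constant $C$ such that
every admissible solution with $\delta\le1$ satisfies
\[
\Di_2(t)\le C\big(\Di_2(0)+\delta/\eps^2\big)\qquad
\text{for almost every }t\in[0,T].
\]
\end{theorem}

\begin{remark}
The solutions we construct are rough, even initially. Their magnetic field is
frozen into a smooth flow, but it occupies a Cantor-like set of field lines
that fills all but a fraction $\eps$ of the tube. We impose no local energy
inequality. Parts (ii) and (iii) therefore show that no equation of motion
follows from {\rm(A)--(C)}. They do not decide whether smoothness, or a limit
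of vanishing viscosity, selects a particular motion.
\end{remark}

Theorem~\ref{thm:est} is proved in Section~\ref{sec:ly}, and
Theorems~\ref{thm:one} and~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Volume preserving coordinates near a moving curve}\label{sec:co}

Let $Y$ be a motion. Its normal bundle is oriented, hence trivial. We can
therefore choose a smooth family of linear maps
$A(\sigma,t):\R^2\to Y_\sigma^\perp$ with
\begin{equation}\label{eq:det}
\det(Y_\sigma,Ae_1,Ae_2)=1 .
\end{equation}
Let $J$ be the Jacobian of $(\sigma,y)\mapsto Y+Ay$, so that $J=1$ at $y=0$.
Put $\xi_1=\int_0^{y_1}J\,dy_1'$ and $\xi_2=y_2$. For some $r_0>0$ this defines
smooth coordinates
\[
x=\Theta(\sigma,\xi,t)=Y+A\xi+O(|\xi|^2),\qquad|\xi|<r_0,\qquad
dx=d\sigma\,d\xi .
\]
We regard $\sigma$ and $\xi$ as functions of $(x,t)$ and take
\[
U=\partial_t\Theta,\qquad b=\partial_\sigma\Theta,\qquad
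D=\partial_t+U\cdot\nabla .
\]
Thus $D$ is the time derivative at fixed $(\sigma,\xi)$. Since $\Theta$
preserves volume and its partial derivatives commute,
\begin{equation}\label{eq:frozen}
\dv U=\dv b=0,\qquad D\xi=b\cdot\nabla\xi=0,\qquad Db=b\cdot\nabla U .
\end{equation}
On $\Gamma_t$ we have $DU=Y_{tt}$ and $b\cdot\nabla b=Y_{\sigma\sigma}$.

We also need vector potentials. Let
$W=W^0b+W^1\partial_{\xi_1}\Theta+W^2\partial_{\xi_2}\Theta$ be smooth and
divergence free on a set $\{|\xi|\le r\}$. Write
$W^j_s=W^j(\sigma,s\xi,t)$ and define
\[
\Po W=\int_0^1\Big[sW^0_s\,(\xi_1\nabla\xi_2-\xi_2\nabla\xi_1)
 +(\xi_2W^1_s-\xi_1W^2_s)\nabla\sigma\Big]ds .
\]
This is the homotopy formula for the retraction $\xi\mapsto s\xi$, so
$\curl\Po W=W$. If $\partial$ denotes any first derivative in $(x,t)$, then
\begin{equation}\label{eq:pot}
|\Po W|\le C|\xi|\,\|W\|_{C^0},\qquad
|\partial\Po W|\le C\big(\|W\|_{C^0}+|\xi|\,\|W\|_{C^1}\big).
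\end{equation}
The norms are taken in space and time over $\{|\xi|\le r\}$.

Fix a smooth cutoff $\kappa(\xi)$, equal to $1$ for $|\xi|\le r_0/2$ and
compactly supported in $\{|\xi|<r_0\}$. We replace $U$ by $\curl(\kappa\Po U)$
and $b$ by $\kappa b$. The new fields are defined on all of $\T^3$, they are
unchanged for $|\xi|\le r_0/2$, and $U$ is divergence free everywhere.

\section{The Lyapunov functional and the error estimate}\label{sec:ly}

In this section $Y$ solves \eqref{eq:string} and $\delta\le1$. Let
$\omega(x,t)$ be a smooth function that equals $|\xi|^2$ near $\Gamma_t$ and is
positive off $\Gamma_t$. Then $\omega$ is comparable to $d^2$, and
\begin{equation}\label{eq:om}
|\nabla\omega|\le Cd,\qquad|D\omega|\le Cd^2 .
\end{equation}
For an admissible solution define
\[
\Ly(t)=\frac12\int\varrho|u-U|^2+\chi|B-b|^2+\chi\omega .
\]

\begin{proposition}\label{prop:ly}
For almost every $t$ we have
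$\Ly(t)\le\Ly(0)+C\int_0^t(\Ly+\delta)\,ds$.
\end{proposition}

\begin{proof}
Since $B=\chi B$,
\[
\Ly=E-\int\varrho u\cdot U-\int B\cdot b
 +\frac12\int\varrho|U|^2+\frac12\int\chi(|b|^2+\omega).
\]
We apply (C) to the first term and (B) to the others. The first identity in
(B) also holds with $\varrho$ in place of $\chi$, because $\dv u=0$. After
subtracting $\int B\cdot\nabla(U\cdot b)=0$ we obtain
\begin{equation}\label{eq:dL}
\Ly(t)\le\Ly(0)+\int_0^t\!\!\int
 -(u-U)\cdot I_1-\chi(B-b)\cdot I_2+\tfrac12\chi D_u\omega,
\end{equation}
where
\[
I_1=\varrho D_uU-B\cdot\nabla b-(1-\delta)\chi g,\qquad
I_2=D_ub-B\cdot\nabla U .
\]

The smooth fields $DU-b\cdot\nabla b-g$ and $Db-b\cdot\nabla U$ vanish on
$\Gamma_t$, so they are $O(d)$. Moreover $D_u=D+(u-U)\cdot\nabla$. Where
$\chi=1$ we thus have
\[
|I_1|+|I_2|\le C\big(|u-U|+|B-b|+d+\delta\big),
\]
and $|D_u\omega|\le C(d^2+d\,|u-U|)$ by \eqref{eq:om}. Where $\chi=0$ we have
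$|I_1|\le C\delta(1+|u-U|)$. Hence the spatial integral in \eqref{eq:dL} is at
most $C(\Ly+\delta)$.
\end{proof}

Clearly $M\Di_2\le C(\Ly+\delta)$ and $\Ly\le C(M\Di_2+\delta)$.
Proposition~\ref{prop:ly} and Gronwall's inequality now prove
Theorem~\ref{thm:est}.

\section{The flow around the tube}\label{sec:flow}

We turn to the construction of solutions. Let $Y$ be an arbitrary motion. We
extend it smoothly a little beyond $T$ and work on $I=[0,T+\eps]$. Fix
$\eta\in(0,1)$. In this section we find a divergence free field that carries a
tube along $Y$ and has little energy outside the tube.

Split the velocity as
\[
Y_t=\alpha Y_\sigma+V,\qquad V\perp Y_\sigma .
\]
Choose a smooth function $a(\sigma,t)\ge1$ with $a=1$ where $|V|\le\eta$ and
$a=1/\eta$ where $|V|\ge2\eta$. Then
\begin{equation}\label{eq:flat}
|V|^2/a\le C_0\eta .
\end{equation}
To define $A$, take an oriented isometry $\R^2\to Y_\sigma^\perp$ and multiply
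it by $|Y_\sigma|^{-1/2}$. Then stretch the normal plane by $a^{1/2}$ along $V$
and by $a^{-1/2}$ across $V$. The result is smooth, because $a=1$ near the
zeros of $V$, and it satisfies \eqref{eq:det}. The image of a disc under $A$ is
an ellipse of aspect ratio $a$ with major axis along $V$.

We use the coordinates of Section~\ref{sec:co} for this $A$. The tube is
$\{|\xi|<\eps\}$, and $\chi$ is its characteristic function. Let
$\zeta_0(s)$ be smooth and nonincreasing, equal to $1$ for $s\le1+\eta$ and to
$0$ for $s\ge1+2\eta$. Put
\[
\zeta=\zeta_0(|\xi|/\eps),\qquad V=U-\alpha b,\qquad Z=U+V/a .
\]
The second formula extends $V$ off the curve.

Call a smooth field $r$, supported in the coordinate neighborhood,
\emph{negligible} if
\[
|\partial^jr|\le C\eps^2\big[(\eps+|\xi|)^{-1-j}+|\log\eps|\big],\qquad j=0,1 .
\]
Such a field satisfies
\begin{equation}\label{eq:neg}
\|r\|_\infty\le C\eps,\quad\|r\|_2^2=o(M),\quad
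\|\partial r\|_\infty\le C,\quad\|\partial r\|_1\le CM|\log\eps| .
\end{equation}

Finally we define a truncation of divergence free fields. Let $\tilde\zeta$ be
a fixed smooth function of $|\xi|/\eps$, equal to $1$ on the tube and to $0$
for $|\xi|\ge(1+\eta)\eps$. Put $\Tr W=\curl(\tilde\zeta\,\Po W)$. This field is
divergence free, equals $W$ on the tube, and vanishes for
$|\xi|\ge(1+\eta)\eps$. By \eqref{eq:pot},
\begin{equation}\label{eq:tr}
|\Tr W|\le C\|W\|_{C^0},\qquad
|\partial\Tr W|\le C\big(\eps^{-1}\|W\|_{C^0}+\|W\|_{C^1}\big),
\end{equation}
with norms over $\{|\xi|\le(1+\eta)\eps\}$.

\begin{proposition}\label{prop:flow}
For small $\eps$ there is a smooth divergence free field $v_1$ on
$\T^3\times I$ that equals $U$ on the tube and satisfies
\begin{gather}
v_1=\zeta Z+r+\nabla\phi\quad\text{with $r$ negligible and $\phi$ smooth},
 \label{eq:v1}\\
\int(1-\chi)|v_1|^2\le M\big(C_0\eta+o(1)\big).\label{eq:v1e}
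\end{gather}
\end{proposition}

\begin{proof}
For $z\in\R^2$ let
\[
N(\sigma,t,z)=-\frac1{2\pi|Y_\sigma|}\int_{\R^2}
 \log|A(z-z')|\,\zeta_0(|z'|)\,dz' .
\]
As a function of $y=Az$ in the normal plane, $N$ is the Newtonian potential of
$\zeta_0(|z|)$. Let $H(\sigma,t,z)$ be its Hessian with respect to $y$,
extended to $\R^3$ by $HY_\sigma=0$. Then $\operatorname{tr}H=-\zeta_0(|z|)$.

The potential of a uniform elliptic disc with semiaxes $p,q$ is, inside the
disc, a constant minus $(qy_1^2+py_2^2)/(2p+2q)$; see \cite[\S159]{La}. The
function $\zeta_0(|z|)$ is an average of characteristic functions of similar
ellipses, all containing $\{|z|\le1+\eta\}$. Therefore, for $|z|\le1+\eta$, the
matrix $H$ does not depend on $z$, and $HV=-V/(1+a)$ on $\Gamma_t$. Since the
normal part of $Z$ is $(1+1/a)V$, it follows that
\begin{equation}\label{eq:match}
Z+HZ=U\qquad\text{on }\Gamma_t,\quad|z|\le1+\eta .
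\end{equation}

Put $N_\eps=\kappa(\xi)\,\eps^2N(\sigma,t,\xi/\eps)$. We have
$|N|\le C\log(2+|z|)$ and $|\partial_z^jN|\le C(1+|z|)^{-j}$ for $j\ge1$. The
same bounds hold after differentiation in $\sigma$ and $t$. Hence $N_\eps$ and
$\nabla N_\eps$ are negligible. In $\nabla^2N_\eps$ all terms are negligible
except
$\kappa\sum\partial_{z_i}\partial_{z_j}N\,\nabla\xi_i\otimes\nabla\xi_j$.
Replacing $\nabla\xi$ by its value on $\Gamma_t$ turns this term into
$\kappa H$, again with a negligible error. Here and below $H$ is evaluated at
$z=\xi/\eps$. Define
\[
v_0=\curl\curl(N_\eps Z)=-\Delta(N_\eps Z)+\nabla\dv(N_\eps Z).
\]
We have shown that the fields
\[
-\Delta(N_\eps Z)-\zeta Z\qquad\text{and}\qquad v_0-\zeta Z-\kappa HZ
\]
are negligible.

On $\{|\xi|\le(1+\eta)\eps\}$, equations \eqref{eq:match} and \eqref{eq:neg}
give $\|U-v_0\|_{C^0}\le C\eps$ and $\|U-v_0\|_{C^1}\le C$. By \eqref{eq:tr} the
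field $\Tr(U-v_0)$ is negligible. So
\[
v_1=v_0+\Tr(U-v_0)
\]
equals $U$ on the tube and has the form \eqref{eq:v1}.

It remains to prove \eqref{eq:v1e}. We have
$\int(1-\chi)|\zeta Z|^2\le C_0\eta M$, so only $\kappa HZ$ needs to be
estimated. Up to a negligible field, we may replace $Z$ in this term by its
value on $\Gamma_t$. Fix $\sigma$ and $t$. In the normal plane, $-HZ$ is the
$L^2$ projection of $\zeta_0Z^\perp$ onto gradients. We split the plane at
$|z|=1+\eta$ and obtain
\[
\int|HZ|^2dz=-\int\zeta_0\,Z\cdot HZ\,dz
 \le C_0\frac{|V|^2}a+C_0\eta^{1/2}\Big(\int|HZ|^2dz\Big)^{1/2}.
\]
By \eqref{eq:flat} this gives $\int|HZ|^2dz\le C_0\eta$. Since
$dx=\eps^2d\sigma\,dz$, the estimate \eqref{eq:v1e} follows.
\end{proof}

\section{Transfer of momentum to the ambient fluid}\label{sec:mom}

We now solve the momentum equation up to a small symmetric stress. This is the
step in which the ratio $\delta/\eps^2$ enters. We consider three cases, which
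correspond to the three parts of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(i)] $\delta/\eps^2\to0$ and $Y$ solves \eqref{eq:string};
\item[(ii)] $\delta/\eps^2\to\infty$ and $\En(t)\le\En(0)$ on $[0,T]$;
\item[(iii)] $\delta/\eps^2$ has a positive finite limit, $Y$ solves
\eqref{eq:drag} with $Y_t(\cdot,0)\not\equiv0$, and $T$ is sufficiently small,
independently of $k$, $\eta$ and $\eps$.
\end{enumerate}
In cases (i) and (iii) we extend $Y$ beyond $T$ as a solution of its equation.

\begin{proposition}\label{prop:sub}
In each of these cases there are a smooth divergence free field $v$, equal to
$U$ on the tube, and bounded symmetric matrix fields
$\Sigma_1,\Sigma_2,\Sigma_3$ such that, for some $q$,
\begin{equation}\label{eq:sub}
\partial_t(\varrho v)+\dv\big(\varrho v\otimes v-\chi b\otimes b
 +\Sigma_1+\Sigma_2+\Sigma_3\big)+\nabla q=(1-\delta)\chi g .
\end{equation}
The field $\Sigma_1$ vanishes on the tube and is continuous outside it,
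$\Sigma_2=\delta a^{-1}\zeta\,V\otimes V$, and $\Sigma_3$ is continuous with
$\|\Sigma_3\|_\infty=o(1)$. For all $t\in I$,
\begin{equation}\label{eq:budget}
\En(t)+\frac2M\Big(\delta\!\int(1-\chi)|v|^2+\|\Sigma_1\|_1+\|\Sigma_3\|_1\Big)
 \le\En(0)+C_0\eta+o(1).
\end{equation}
In case (i) this holds after $\Theta$ is replaced by $\Theta+c(t)$, with
$\|c\|_{C^2}\le C\eps$. The fields are translated accordingly, and $\dot c$ is
added to $U$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\medskip\noindent\textbf{Step 1. The residual force.}
Let $w$ be any smooth divergence free field, and put
\[
v=v_1+w-\Tr w,\qquad
\Sigma_1=\delta\big[(\zeta-\chi)U\otimes U-(1-\chi)v\otimes v\big].
\]
Then $v=U$ on the tube, and hence
\[
\varrho v=\chi U+\delta(v-\chi U),\qquad
\varrho v\otimes v=\chi U\otimes U+\delta(1-\chi)v\otimes v .
\]
By \eqref{eq:v1},
$v-\chi U=(\zeta-\chi)U+\zeta V/a+r+\nabla\phi+w-\Tr w$.
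The functions $\chi$ and $\zeta$ depend only on $\xi$. So \eqref{eq:frozen} and
$V=U-\alpha b$ give, in the sense of distributions,
\begin{align*}
\partial_t(\chi U)+\dv(\chi U\otimes U-\chi b\otimes b)
 &=\chi(DU-b\cdot\nabla b),\\
\partial_t\big((\zeta-\chi)U\big)+\dv\big((\zeta-\chi)U\otimes U\big)
 &=(\zeta-\chi)DU,\\
\partial_t(\zeta V/a)+\dv(\zeta V\otimes V/a)
 &=\zeta\big[D(V/a)-b\cdot\nabla(\alpha V/a)\big].
\end{align*}
Up to a gradient, we therefore have
\begin{multline}\label{eq:res}
\partial_t(\varrho v)+\dv\big(\varrho v\otimes v-\chi b\otimes b
 +\Sigma_1+\Sigma_2\big)-(1-\delta)\chi g\\
 =f+\delta\,\partial_tw-\delta\,\partial_t\Tr w,
\end{multline}
where
\begin{multline*}
f=\chi(DU-b\cdot\nabla b-g)\\
 +\delta\big[\chi g+(\zeta-\chi)DU+\zeta D(V/a)
 -\zeta b\cdot\nabla(\alpha V/a)+\partial_tr\big].
\end{multline*}
The force $f$ does not depend on $w$. Put
$F(t)=\int_\Ci|Y_{tt}-Y_{\sigma\sigma}-g|\,d\sigma$. By \eqref{eq:neg},
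\begin{equation}\label{eq:f}
\|f\|_1\le M\big(F(t)+C\eps+C\delta|\log\eps|\big),\qquad\|f\|_\infty\le C .
\end{equation}
In particular $\|f\|_4=o(1)$. Also $f$ is continuous in time with values in
$L^4$.

For a field $h$ of mean zero define the symmetric matrix field
\[
\Rr h=\nabla\Delta^{-1}h+(\nabla\Delta^{-1}h)^{\mathsf T}
 -(\dv\Delta^{-1}h)\,\mathrm{Id}.
\]
Then $\dv\Rr h=h$. The kernel of $\Rr$ is $O(|x|^{-2})$, and its gradient is
$O(|x|^{-3})$. So the kernel lies in $L^{4/3}$, and a translation by $y$
changes it by $O(|y|^{1/2})$ in $L^1$. Let $f_\ell$ denote the standard spatial
mollification of $f$ at scale $\ell$. We conclude that
\begin{equation}\label{eq:R}
\begin{gathered}
\|\Rr h\|_1\le C_*\|h\|_1,\qquad\|\Rr h\|_{C^0}\le C_*\|h\|_4,\\
\|\Rr(f-f_\ell)\|_1\le C_*\ell^{1/2}\|f\|_1 .
\end{gathered}
\end{equation}
Here and below $C_*$ depends only on $L$.

\medskip\noindent\textbf{Step 2. Cases (ii) and (iii).}
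Let $\ell(t)$ be a smooth function with $C_0^{-1}\eps^{1/10}\le\ell\le1$, to be
chosen below. Let $\mathbb P$ be the orthogonal projection onto divergence
free fields, constants included. Define
\[
w(t)=-\frac1\delta\int_0^t\mathbb Pf_{\ell(s)}(s)\,ds,\qquad
\Sigma_3=-\Rr(f-f_\ell)+\delta\,\Rr\,\partial_t\Tr w .
\]
The field $\Tr w$ is a curl, so it has mean zero. The field $w$ is smooth, as
one sees by writing the mollification in the coordinates $(\sigma,\xi)$. Since
$f_\ell-\mathbb Pf_\ell$ is a gradient, \eqref{eq:res} turns into
\eqref{eq:sub}.

The spatial $C^1$ norm of $\mathbb Pf_\ell$ is at most
$C\|f_\ell\|_{H^3}\le C\ell^{-9/2}\|f\|_1$. By \eqref{eq:f} this gives
$\delta\|w\|_{C^1}\le C\eps^{3/2}$. The support of $\Tr w$ has volume $O(M)$,
and $\delta\ge\eps^2/C$. So \eqref{eq:tr} yields
\[
\delta\|\partial_t\Tr w\|_\infty\le C\eps^{1/2},\qquad
\delta\|\partial_t\Tr w\|_1=o(M),\qquad\delta\|\Tr w\|_2^2=o(M).
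\]
By \eqref{eq:R}, $\Sigma_3$ is continuous and $\|\Sigma_3\|_\infty=o(1)$. We
also have $\|f_\ell\|_2\le C_*\ell^{-3/2}\|f\|_1$. Combining these bounds with
\eqref{eq:v1e} and \eqref{eq:R}, we find that the left side of
\eqref{eq:budget} is at most $\En(t)+C_*\Lambda(t)+C_0\eta+o(1)$, where
\[
\Lambda(t)=\ell^{1/2}\,\frac{\|f\|_1}M
 +\frac M\delta\Big(\int_0^t\ell^{-3/2}\,\frac{\|f\|_1}M\,ds\Big)^2 .
\]
The first term is the cost of spreading the force to the scale $\ell$. The
second bounds the kinetic energy that the spread force produces.

In case (ii) put $\mu=\eps^2/\delta\to0$ and $\ell=\mu^{1/20}$. Since $\delta$
is bounded, $\delta|\log\eps|=\frac\delta2|\log(\mu\delta)|\le C|\log\mu|$.
Hence
\[
\Lambda\le C\mu^{1/40}|\log\mu|+C\mu^{17/20}|\log\mu|^2=o(1).
\]
As $\En(t)\le\En(0)+C\eps$ on $I$, this proves \eqref{eq:budget}.

In case (iii) put $\ell=t^4+\eps^{1/10}$. We have $F(t)\le C_0kt^{12}$, and
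\eqref{eq:f} gives $\Lambda(t)\le C_0kt^{14}+o(1)$. On the other hand, for small
$t$,
\[
\En(t)=\En(0)-k\int_0^t\!\!\int_\Ci s^{12}|Y_t|^2\,d\sigma\,ds
 \le\En(0)-k\,t^{13}/C_0 .
\]
These constants are uniform in $k\in[0,1]$ on a fixed short time interval. So
\eqref{eq:budget} holds if $T$ is small.

\medskip\noindent\textbf{Step 3. Case (i).}
Take $w=0$. Now $F=0$, so $\|f\|_1\le C\eps M$. Define $c(t)$ by
\[
\ddot c=-\int f\Big/\!\int\varrho,\qquad c(0)=\dot c(0)=0 .
\]
Since $\int\varrho\ge M$, we have $\|c\|_{C^2}\le C\eps$. Translate all fields
by $c(t)$, and add $\dot c$ to $v$ and $U$. Because
$\partial_t\varrho+\dv(\varrho v)=0$, the only effect on \eqref{eq:res} is to
replace $f$ by $f+\varrho\ddot c$. This force has mean zero, its $L^1$ norm is
$O(\eps M)$, and its $L^4$ norm is $o(1)$. Put
$\Sigma_3=-\Rr(f+\varrho\ddot c)$. Then \eqref{eq:sub} holds. The energy $\En$ is
constant, so \eqref{eq:budget} follows from \eqref{eq:v1e} and \eqref{eq:R}.
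\end{proof}

\section{Removing the stress from the field lines}\label{sec:lusin}

The stress in \eqref{eq:sub} will be produced by oscillations of the velocity.
These must avoid the magnetic field, or they would destroy the induction
equation. In this section we replace the stress by one that has the same
divergence and vanishes on most field lines.

Put $\psi_1=\xi_2$, $\psi_2=\xi_1$ and $\psi_3=\xi_1+\xi_2$. The level surfaces
of these functions consist of field lines and move with $U$. Put also
\[
X_1=\partial_{\xi_1}\Theta,\qquad X_2=\partial_{\xi_2}\Theta,\qquad X_3=X_1-X_2,
\]
so that $b$ and $X_j$ are orthogonal to $\nabla\psi_j$. The six matrices
$b\otimes b$, $b\otimes X_i+X_i\otimes b$ $(i=1,2)$ and $X_j\otimes X_j$
$(j=1,2,3)$ form a basis of the symmetric matrices. Hence every continuous
symmetric field $S$ supported in $\{|\xi|<r_0/2\}$ splits as
\begin{equation}\label{eq:split}
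S=S_1+S_2+S_3,\qquad S_j\nabla\psi_j=0,\qquad|S_j|\le C|S|,
\end{equation}
with $S_j$ continuous and symmetric.

\begin{lemma}\label{lem:lusin}
Let $S_1,S_2,S_3$ be continuous symmetric fields, compactly supported in
$\{|\xi|<r_0/2\}$, with $S_j\nabla\psi_j=0$. There are a compact set
$K\subset\{\xi\in\R^2:|\xi|\le\eps\}$ of area at least $(1-\eps)M$ and a
continuous symmetric field $\Pi$ such that $\Pi=0$ where $\xi\in K$, and
\[
\dv\Pi=\dv\sum_jS_j,\qquad\|\Pi\|_1\le\sum_j\|S_j\|_1+\eps^3
 \qquad\text{for all }t\in I .
\]
\end{lemma}

\begin{proof}
We first describe one step of an iteration. Let $h\ge0$ be a smooth
$1$-periodic function of mean one, and let $\nu$ be the measure of $\{h\ne0\}$
in a period. There is a periodic function $\gamma$ with $\gamma''=1-h$.
Approximate $S_j$ uniformly by smooth fields $\tilde S_j$ with the same
properties; it suffices to mollify the components in the coordinate frame. For
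$S=\tilde S_j$, $n=\nabla\psi_j$ and large $\lambda$, define
\begin{gather*}
W_{ilkm}=|n|^{-4}\big(S_{ik}n_ln_m+S_{lm}n_in_k-S_{im}n_ln_k-S_{lk}n_in_m\big),\\
(Q_j)_{ik}=\lambda^{-2}\sum_{l,m}\partial_l\partial_m
 \big[\gamma(\lambda\psi_j)W_{ilkm}\big].
\end{gather*}
The tensor $W$ is antisymmetric in $(k,m)$ and symmetric under the exchange of
the pairs $(i,l)$ and $(k,m)$. So $Q_j$ is symmetric and divergence free. Since
$Sn=0$,
\[
Q_j=\big(1-h(\lambda\psi_j)\big)\tilde S_j+O(1/\lambda).
\]
Put
\[
\Pi'=\sum_jh(\lambda\psi_j)\tilde S_j,\qquad R=\sum_j(S_j-Q_j)-\Pi' .
\]
Then $\dv\sum S_j=\dv(\Pi'+R)$. The remainder $R$ is continuous, symmetric and
compactly supported in $\{|\xi|<r_0/2\}$.

As $\lambda\to\infty$, the functions $h(\lambda\psi_j)$ tend weakly to $1$. So
$\int h(\lambda\psi_j)|\tilde S_j|\to\|\tilde S_j\|_1$, uniformly in $t$. Given
$\tau>0$, we can therefore choose first $\tilde S_j$ and then $\lambda$ so that
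\begin{gather*}
\sup|R|\le\tau,\qquad\sup|\Pi'|\le\max h\sum_j\sup|S_j|+\tau,\\
\|\Pi'\|_1\le\sum_j\|S_j\|_1+\tau .
\end{gather*}
For large $\lambda$, the open subset of the disc $\{|\xi|\le\eps\}$ on which
some $h(\lambda\psi_j)$ is nonzero has area at most $4\nu M$.

Now fix functions $h_0,h_1,\dots$ as above, with $\nu_m\le2^{-m-3}\eps$. Carry
out the step with $h_0$. Split the remainder by \eqref{eq:split}, carry out the
step on it with $h_1$, and continue. This produces fields
$\Pi'_0,\Pi'_1,\dots$. If the tolerances $\tau_m$ are small enough and decrease
fast enough, the remainders tend to zero uniformly and
$\sum_{m\ge1}\sup|\Pi'_m|$ is as small as we wish. Then $\Pi=\sum_m\Pi'_m$ is
continuous and has the required divergence and norm. Let $K$ be the part of
the closed disc on which all the functions $h_m(\lambda_m\psi_j)$ vanish. Its
complement in the disc has area at most $\sum4\nu_mM\le\eps M$.
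\end{proof}

\begin{proposition}\label{prop:clean}
In the situation of Proposition~\ref{prop:sub} there is a compact set $K$ as
in Lemma~\ref{lem:lusin} with the following property. Let $\chi_K$ be the
characteristic function of $\{\xi\in K\}$, and let $B=\chi_Kb$. Then
\begin{equation}\label{eq:sub2}
\partial_t(\varrho v)+\dv(\varrho v\otimes v-B\otimes B+\Sigma)+\nabla q
 =(1-\delta)\chi g .
\end{equation}
Here $\Sigma$ is bounded and symmetric, vanishes almost everywhere on
$\{\xi\in K\}$, and is continuous off $\{\xi\in K\}\cup\{|\xi|=\eps\}$.
Moreover
\begin{equation}\label{eq:budget2}
\En(t)+\frac2M\Big(\delta\int(1-\chi)|v|^2+\|\Sigma\|_1\Big)
 \le\En(0)+C_0\eta+o(1).
\end{equation}
\end{proposition}

\begin{proof}
We claim that $\Sigma_2+\zeta\Sigma_3=S_1+S_2+S_3$, with $S_j$ as in
Lemma~\ref{lem:lusin} and
\begin{equation}\label{eq:Sj}
\sum_j\|S_j\|_1\le M\big(C_0\eta+o(1)\big).
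\end{equation}
The constant in \eqref{eq:split} depends on $\eta$, so the main part of
$\Sigma_2$ must be split by hand. On $\Gamma_t$ write $V=A\theta$ with
$\theta(\sigma,t)\in\R^2$. Since $V$ lies along the major axis,
$|\theta|\,\|A\|=|V|$, where $\|A\|$ is the operator norm. On the support of
$\zeta$ we have $V=\theta_1X_1+\theta_2X_2+O(\eps)$, and so
\begin{multline*}
V\otimes V=(\theta_1^2+\theta_1\theta_2)X_1\otimes X_1
 +(\theta_2^2+\theta_1\theta_2)X_2\otimes X_2\\
 -\theta_1\theta_2X_3\otimes X_3+O(\eps).
\end{multline*}
The norms of the three displayed terms add up to at most
$3|\theta|^2\|A\|^2+O(\eps)=3|V|^2+O(\eps)$. By \eqref{eq:flat}, their
contribution to \eqref{eq:Sj} is at most $M(C_0\eta+o(1))$. What remains of
$\Sigma_2+\zeta\Sigma_3$ is uniformly $o(1)$ and is supported in a set of
volume $O(M)$. We split it by \eqref{eq:split}. This proves the claim.

Let $K$ and $\Pi$ be given by Lemma~\ref{lem:lusin}, and put
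\[
\Sigma=\Sigma_1+(1-\zeta)\Sigma_3+\Pi-(\chi-\chi_K)\,b\otimes b .
\]
Then \eqref{eq:sub} becomes \eqref{eq:sub2}. The last term has $L^1$ norm
$O(\eps M)$. So \eqref{eq:budget2} follows from \eqref{eq:budget} and
\eqref{eq:Sj}.
\end{proof}

\section{Exact solutions and proof of the main result}\label{sec:proof}

We first record what the convergence of $\Di_1$ implies.

\begin{lemma}\label{lem:lim}
Suppose that {\rm(A)} holds at a time $t$ and that $\Di_1(t)\to0$. Then the
measures $M^{-1}(\chi,\chi u,B)\,dx$ converge weakly to the image of
$(1,Y_t,Y_\sigma)\,d\sigma$ under $Y(\cdot,t)$, and
\begin{equation}\label{eq:Elim}
\frac{E(t)}M-\frac12\Di_2(t)\ \longrightarrow\
 \frac12\int_\Ci(|Y_t|^2+|Y_\sigma|^2)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Any weak limit point $\nu$ of $\chi\,dx/M$ is a probability measure on
$\Gamma_t$. The corresponding limits of $\chi u/M$ and $B/M$ are $U\nu$ and
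$b\nu$. From $\dv B=0$ we get $\int b\cdot\nabla\phi\,d\nu=0$ for all smooth
$\phi$. So $\nu$, viewed as a measure on $\Ci$, has zero derivative and equals
$d\sigma$. Expanding the squares in $\Di_2$ shows that the left side of
\eqref{eq:Elim} equals $\frac1{2M}\int\chi(|U|^2+|b|^2)+O(\Di_1(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Necessity.} Let $Y$ be attainable. Divide (C) by $M$ and let
$\eps\to0$. By Lemma~\ref{lem:lim}, dominated convergence and $\Di_2\ge0$, we
get $\En(t)\le\En(0)$ for almost every $t$. By continuity this holds for every
$t$, which is the necessity in (ii).

Now let $\delta/\eps^2\to0$. Let $\tilde Y$ solve the linear equation
\eqref{eq:string} with the initial data of $Y$. Let $[0,T_1]\subset[0,T]$ be an
interval on which $\tilde Y$ is embedded, and mark its quantities by a tilde.
By \eqref{eq:Elim} we have $\Di_2(0)\to0$, and so $\tilde\Di_2(0)\to0$.
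Theorem~\ref{thm:est} gives $\tilde\Di_1(t)\to0$ for almost every $t\le T_1$.
Apply Lemma~\ref{lem:lim} to both motions. It shows that
$\tilde\Gamma_t=\Gamma_t$ and that $\tilde U=U$ on this curve. Hence
$Y(\sigma,\cdot)$ and $\tilde Y(\sigma,\cdot)$ are integral curves of
$\tilde U$ with the same starting point, and $Y=\tilde Y$ on $[0,T_1]$. Being
embedded is an open condition, and $Y$ is embedded up to time $T$. So we can
take $T_1=T$. This is the necessity in (i).

\medskip\noindent\textbf{Sufficiency.} Consider any of the three cases of
Section~\ref{sec:mom}, and let $v,B,\Sigma$ be given by
Proposition~\ref{prop:clean}. Let $\mathcal U$ be the open set obtained from
$\T^3\times(0,T+\eps)$ by removing $\{\xi\in K\}$ and $\{|\xi|=\eps\}$. On
$\mathcal U$ the functions $\chi$ and $\varrho$ are locally constant. Denote its
time slices by $\mathcal U_t$, and define the continuous function
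\begin{multline*}
E_1(t)=\frac12\int(\varrho|v|^2+|B|^2)
 +\int_{\mathcal U_t}\Big(\frac32|\Sigma|+\eps^3\Big)\\
 -(1-\delta)\int_0^t\!\!\int\chi g\cdot v .
\end{multline*}
On the tube, $v=Y_t+O(\eps)$ and $b=Y_\sigma+O(\eps)$. So \eqref{eq:budget2}
gives
\begin{equation}\label{eq:E1}
\max_IE_1\le M\big(\En(0)+C_0\eta+o(1)\big).
\end{equation}
Put
\[
\beta(t)=\frac{\max_IE_1-E_1(t)}{L^3-M}\ge0,\qquad
e=\frac12\varrho|v|^2+\frac32|\Sigma|+\eps^3+\beta(t)(1-\chi).
\]
We apply Proposition~\ref{prop:ci} of the appendix on $\mathcal U$. It gives
bounded fields $m$ and $G$, and we set $u=v+m/\varrho$.

We check the equations. The pair $(m,G)$ is a weak limit of smooth solutions
of
\begin{equation}\label{eq:lin}
\partial_tm+\dv G=0,\qquad\dv m=0
\end{equation}
with compact support in $\mathcal U$. Multiplication by $\chi$ or by
$1/\varrho$ preserves such solutions. It follows that
\[
\dv u=0,\qquad\dv(\chi u)=\dv(\chi U)=-\partial_t\chi,\qquad
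\int\chi u=\int\chi v .
\]
The last identity uses the first equation in \eqref{eq:lin} and the compact
support in time. On the support of $B$ we have $u=U$. Since $\chi_K$ depends
only on $\xi$, \eqref{eq:frozen} gives $\dv B=0$ and
$\partial_tB=\curl(u\times B)$. Finally,
$\varrho u\otimes u-\varrho v\otimes v-\Sigma-G$ is almost everywhere a multiple
of the identity. Adding \eqref{eq:sub2} and \eqref{eq:lin} therefore gives the
momentum equation. So $(\chi,u,B)$ is a bounded distributional solution of
\eqref{eq:mhd} on $(0,T+\eps)$.

Since $\frac12\varrho|u|^2=e$ almost everywhere on $\mathcal U$, the choice of
$\beta$ gives
\begin{equation}\label{eq:cons}
E(t)-(1-\delta)\int_0^t\!\!\int\chi g\cdot u=\max_IE_1
 \qquad\text{for almost every }t .
\end{equation}
In particular $E(t)\le CM$. Where $\xi\in K$, the integrand of $\Di_1$ is
$O(\eps)$. The rest of the tube has volume at most $\eps M$. By the
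Cauchy--Schwarz inequality, $\Di_1(t)\le C\eps^{1/2}$ for almost every $t$.

Choose a Lebesgue point $t_0\in(0,\eps)$ of $t\mapsto u(t)\in L^2$ at which this
bound, \eqref{eq:cons} and (A) hold. Take $t_0$ as the new initial time. We
obtain an admissible solution on $[0,T]$ with equality in (C). The shift in
time changes $\Di_1$ by $O(\eps)$. By \eqref{eq:E1} and \eqref{eq:Elim},
\[
\En(0)-o(1)\le E(0)/M\le\En(0)+C_0\eta+o(1).
\]
Letting $\eta$ tend to zero sufficiently slowly with $\eps$, we conclude that
$Y$ is attainable.
\end{proof}

Theorem~\ref{thm:one} is the case $\delta=1$ of Theorem~\ref{thm:main}(ii),
combined with Lemma~\ref{lem:lim}.

\appendix
\section{Convex integration}\label{app:ci}

This appendix derives the statement used in Section~\ref{sec:proof} from the
oscillation lemma of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. We use the
version with continuous coefficients due to Donatelli, Feireisl and Marcati
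\cite{DFM}. Write $\lambda_{\max}$ for the largest eigenvalue.

\begin{lemma}[\cite{DS2,DFM}]\label{lem:osc}
Let $\mathcal U\subset\R^3\times\R$ be open and bounded. Let $h$ be a vector
field, $P$ a traceless symmetric matrix field, and $\varrho>0$ and
$e\le\bar e$ functions, all continuous on $\mathcal U$. Suppose that
\begin{equation}\label{eq:strict}
\tfrac32\lambda_{\max}\big(h\otimes h/\varrho-P\big)<e\quad\text{on }\mathcal U .
\end{equation}
Then there are solutions $(m_n,G_n)\in C_c^\infty(\mathcal U)$ of
\eqref{eq:lin}, with $G_n$ traceless and symmetric, such that
$(h+m_n,P+G_n)$ satisfies \eqref{eq:strict}, $m_n\to0$ weakly in $L^2$, and
\[
\liminf_{n\to\infty}\int_{\mathcal U}\frac{|m_n|^2}\varrho
 \ge c(\bar e)\int_{\mathcal U}\Big(e-\frac{|h|^2}{2\varrho}\Big)^2,
 \qquad c(\bar e)>0 .
\]
\end{lemma}

\begin{proposition}\label{prop:ci}
Let $\mathcal U\subset\T^3\times\R$ be open and bounded. Let $\varrho,v,e$ and a
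symmetric field $\Sigma$ be bounded and continuous on $\mathcal U$, with
$\inf\varrho>0$ and $e>\frac12\varrho|v|^2+\frac32|\Sigma|$. Then there is a
pair $(m,G)$, the weak-$*$ limit in $L^\infty$ of solutions of \eqref{eq:lin}
in $C_c^\infty(\mathcal U)$, such that $u=v+m/\varrho$ satisfies
\[
\tfrac12\varrho|u|^2=e,\qquad
\varrho u\otimes u-\varrho v\otimes v-\Sigma-G\in\R\,\mathrm{Id}
\]
almost everywhere on $\mathcal U$.
\end{proposition}

\begin{proof}
After removing the faces of a period cell, we may assume that
$\mathcal U\subset\R^3\times\R$. Let $h_0=\varrho v$, and let $P_0$ be the
traceless part of $\varrho v\otimes v+\Sigma$. The assumption on $e$ implies
\eqref{eq:strict} for $(h_0,P_0)$. Taking the trace in \eqref{eq:strict} shows
that $|h|^2/(2\varrho)<e$. So all pairs that satisfy \eqref{eq:strict} are
uniformly bounded.

We use the scalar product of $L^2(\mathcal U,\varrho^{-1}dx\,dt)$. Given
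$(h_k,P_k)$, put $J_k=\int_{\mathcal U}(e-|h_k|^2/(2\varrho))^2$.
Lemma~\ref{lem:osc} provides a pair $(h_{k+1},P_{k+1})$ that satisfies
\eqref{eq:strict} and
\[
\|h_{k+1}-h_k\|^2\ge\tfrac12c(\bar e)J_k,\qquad
|\langle h_{k+1}-h_k,h_j\rangle|\le2^{-k}\quad(j\le k).
\]
The bounded sequence $\|h_k\|^2$ decreases by at most $2^{1-k}$ at step $k$, so
it converges. For $l>k$ we have
\[
\|h_l-h_k\|^2\le\|h_l\|^2-\|h_k\|^2+2^{2-k}.
\]
Hence $h_k$ converges in $L^2$ to some $h$. It follows that $J_k\to0$, and so
$|h|^2/(2\varrho)=e$ almost everywhere.

Let $P$ be a weak-$*$ limit point of $P_k$. Since $\lambda_{\max}$ is convex,
$\lambda_{\max}(h\otimes h/\varrho-P)\le\frac23e$. This matrix has trace $2e$, so
it equals $\frac23e\,\mathrm{Id}$. We take $m=h-h_0$ and $G=P-P_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.~Alberti. A Lusin type theorem for gradients.
\emph{J. Funct. Anal.}, 100:110--118, 1991.

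\bibitem{BBV} R.~Beekie, T.~Buckmaster, and V.~Vicol. Weak solutions of ideal
MHD which do not conserve magnetic helicity. \emph{Ann. PDE}, 6:1, 2020.

\bibitem{Che} J.~Cheng. Equations for the motion of an isolated thin magnetic
flux tube. \emph{Astron. Astrophys.}, 264:243--248, 1992.

\bibitem{Cho} A.~R. Choudhuri. A correction to Spruit's equation for the
dynamics of thin flux tubes. \emph{Astron. Astrophys.}, 239:335--339, 1990.

\bibitem{Da} C.~M. Dafermos. The second law of thermodynamics and stability.
\emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{De} R.~J. Defouw. Wave propagation along a magnetic tube.
\emph{Astrophys. J.}, 209:266--269, 1976.

\bibitem{DS1} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a
differential inclusion. \emph{Ann. of Math.}, 170:1417--1436, 2009.

\bibitem{DS2} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. On admissibility criteria
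for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.},
195:225--260, 2010.

\bibitem{DFM} D.~Donatelli, E.~Feireisl, and P.~Marcati. Well/ill posedness for
the Euler--Korteweg--Poisson system and related problems.
\emph{Comm. Partial Differential Equations}, 40:1314--1335, 2015.

\bibitem{Fa} Y.~Fan. Magnetic fields in the solar convection zone.
\emph{Living Rev. Solar Phys.}, 18:5, 2021.

\bibitem{FLS} D.~Faraco, S.~Lindberg, and L.~Sz\'ekelyhidi, Jr. Bounded
solutions of ideal MHD with compact support in space-time.
\emph{Arch. Ration. Mech. Anal.}, 239:51--93, 2021.

\bibitem{FM} E.~Feireisl and V.~M\'acha. On the motion of rigid bodies in a
perfect fluid. arXiv:1910.09898, 2019.

\bibitem{FGJS} J.~Fr\"ohlich, S.~Gustafson, B.~L.~G. Jonsson, and I.~M. Sigal.
Solitary wave dynamics in an external potential. \emph{Comm. Math. Phys.},
250:613--642, 2004.

\bibitem{JS} R.~L. Jerrard and C.~Seis. On the vortex filament conjecture for
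Euler flows. \emph{Arch. Ration. Mech. Anal.}, 224:135--172, 2017.

\bibitem{La} H.~Lamb. \emph{Hydrodynamics}. Cambridge University Press, sixth
edition, 1932.

\bibitem{LFA} D.~W. Longcope, G.~H. Fisher, and S.~Arendt. The evolution and
fragmentation of rising magnetic flux tubes. \emph{Astrophys. J.},
464:999--1011, 1996.

\bibitem{MSF} F.~Moreno-Insertis, M.~Sch\"ussler, and A.~Ferriz-Mas. Enhanced
inertia of thin magnetic flux tubes. \emph{Astron. Astrophys.}, 312:317--326,
1996.

\bibitem{OVU} A.~Osin, S.~Volin, and P.~Ulmschneider. Propagation of nonlinear
longitudinal-transverse waves along magnetic flux tubes in the solar
atmosphere. III. \emph{Astron. Astrophys.}, 351:359--367, 1999.

\bibitem{RW} B.~Roberts and A.~R. Webb. Vertical motions in an intense magnetic
flux tube. \emph{Solar Phys.}, 56:5--35, 1978.

\bibitem{Sch} M.~Sch\"ussler. Magnetic buoyancy revisited: analytical and
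numerical results for rising flux tubes. \emph{Astron. Astrophys.}, 71:79--91,
1979.

\bibitem{Sp} H.~C. Spruit. Motion of magnetic flux tubes in the solar
convection zone and chromosphere. \emph{Astron. Astrophys.}, 98:155--160, 1981.

\bibitem{YSS} L.~Yelles~Chaouche, S.~K. Solanki, and M.~Sch\"ussler. Comparison
of the thin flux tube approximation with 3D MHD simulations. arXiv:0910.1796,
2009.

\bibitem{ZG} Y.~D. Zhugzhda and M.~Goossens. Hidden problems of thin-flux-tube
approximation. \emph{Astron. Astrophys.}, 377:330--342, 2001.

\end{thebibliography}
\end{document}
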